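\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\renewcommand{\Re}{\operatorname{Re}}

\title{An Independence Test with Full Power Is\\
Consistently Wrong on Some Independent Pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a test of independence between the coordinates of a stationary
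ergodic process whose power tends to one against every dependent law. Yao
proved that its false-positive probability has limit superior at least $1/2$
under some independent law, and Yao and Zhou raised the constant to $1$. We
replace the limit superior by a limit: under some independent law, the
false-positive probability \emph{converges to one along the full sequence} of
sample sizes. That law consists of two independent copies of a finitary factor
of an i.i.d.\ process. Two positive results mark the limits of this theorem.
The null law cannot be taken strongly mixing, because one explicit test is
consistent for all strongly mixing nulls, with no rate assumption, against all
dependent ergodic laws. Also, all dependence that survives conditioning on the
Kronecker factor is detected by one strongly consistent, anytime-valid test.
\end{abstract}

\section{Introduction}

Let $\cE$ be the set of stationary ergodic laws of a process
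$(X_t,Y_t)_{t\in\Z}$ with values in $\{0,1\}^2$. Let $\cI\subset\cE$ consist
of the laws under which the processes $X$ and $Y$ are independent. A
(possibly randomized) \emph{test} is a sequence of functions $\phi_n$ of
$(X_t,Y_t)_{t=1}^n$ with values in $[0,1]$. Its probability of rejecting
independence under $P$ is $P\phi_n=\int\phi_n\,dP$. We write $T$ for the shift.

\subsection{Previous results}

Ryabko \cite{R17} proved that no test of fixed level less than one eventually
rejects, almost surely, under every law in $\cE\setminus\cI$. He left open
whether an asymptotically consistent test exists \cite{R17,R19}. The best
results we know of are the following.

\begin{itemize}
\item Yao \cite[Theorem 1]{Y} proved that if $Q\phi_n\to1$ for all
$Q\in\cE\setminus\cI$, then $\limsup_nP\phi_n\ge1/2$ for some $P\in\cI$.

\item Yao and Zhou \cite[Theorem 3.2]{YZ} improved the conclusion to
$\limsup_nP\phi_n=1$, for a dense $G_\delta$ subset of the totally ergodic
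laws in $\cI$. They need power only against the totally ergodic laws whose
marginals share exactly the eigenvalues
$\langle\lambda\rangle=\{\lambda^k:k\in\Z\}$, for one prescribed $\lambda$ on
the unit circle that is not a root of unity.

\item Yao and Zhou \cite[Theorem 3.1]{YZ} also constructed a test that has a
prescribed level at each sample size and is consistent in probability on the
class of laws whose marginals share no eigenvalue other than $1$.
\end{itemize}

Both impossibility theorems produce errors only along a subsequence, which may
be very sparse. They leave room for a test with full power that is, under each
null law, correct with high probability at most sample sizes, or at least at
infinitely many. We show that there is no such test.

\subsection{The main theorem}

Fix a complex number $\lambda\ne1$ with $|\lambda|=1$. For a bounded
stationary process $V$, the mean ergodic theorem gives the $L^2$ limit
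\[
 F_\lambda(V)=\lim_{n\to\infty}\frac1n\sum_{t=1}^n\lambda^{-t}V_t,
 \qquad F_\lambda(V)\circ T=\lambda F_\lambda(V).
\]
Let $\cA_\lambda$ be the set of $Q\in\cE$ whose group of eigenvalues is
exactly $\langle\lambda\rangle$ and for which $F_\lambda(X)\ne0$ and
$F_\lambda(Y)\ne0$. Every such law is dependent. Indeed, by ergodicity
$F_\lambda(X)\overline{F_\lambda(Y)}$ is a nonzero constant, while each factor
has mean zero.

A \emph{B-process} is a process of the form $X_t=\Psi((\xi_{t+k})_{k\in\Z})$
with $\Psi$ measurable and $(\xi_t)$ i.i.d.\ in a standard Borel space. It is
\emph{finitary} if, almost surely, $X_0$ is determined by a finite (random)
window of $\xi$. Two independent binary B-processes form a B-process jointly,
so their joint law lies in $\cI$.

\begin{theorem}\label{thm:main}
Let $\beta\in[0,1]$, and let $(\phi_n)$ be a test with
$\liminf_nQ\phi_n\ge\beta$ for every $Q\in\cA_\lambda$. Then there is a binary
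finitary B-process whose law $\mu$ satisfies
\[
 \liminf_{n\to\infty}\,(\mu\otimes\mu)\phi_n\ge\beta .
\]
In particular, if $Q\phi_n\to1$ for every $Q\in\cE\setminus\cI$, then there is
$P\in\cI$ with
\[
 \lim_{n\to\infty}P\phi_n=1 .
\]
\end{theorem}

The constant test $\phi_n\equiv\beta$ shows that the bound is optimal for
every $\beta$.

\begin{corollary}\label{cor:dense}
Under the hypothesis of Theorem~\ref{thm:main}, the products $P$ of two
B-process laws that satisfy $\liminf_nP\phi_n\ge\beta$ are weakly dense in
$\cI$.
\end{corollary}

This contains the impossibility theorem of \cite{YZ}. If $\lambda$ is not a
root of unity, then $\cA_\lambda$ is a subset of the class of alternatives
used there. B-processes are totally ergodic, and
$\{P:\limsup_nP\phi_n=1\}$ is always a $G_\delta$, because $P\mapsto P\phi_n$
is continuous. The main gain is convergence along the full sequence. In
addition, the null law is a factor of an i.i.d.\ process, $\lambda$ may be a
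root of unity, and $\beta$ is arbitrary.

\subsection{How far the theorem can be pushed}

The null law in Theorem~\ref{thm:main} is mixing of all orders. Our second
result shows that it cannot in general be \emph{strongly mixing} in
Rosenblatt's sense, which means that
\[
 \alpha(h)=\sup\bigl\{|\Pp(A\cap B)-\Pp(A)\Pp(B)|:
 A\in\sigma(X_t:t\le0),\ B\in\sigma(X_t:t\ge h)\bigr\}\longrightarrow0 .
\]
Write $\|p-q\|=\sup_A|p(A)-q(A)|$ for total variation distance. For $m\le n$,
let $\widehat P$ be the empirical distribution of the pairs of $m$-blocks
$(X_{t:t+m-1},Y_{t:t+m-1})$, $1\le t\le n-m+1$. Let
$\widehat P_X,\widehat P_Y$ be its marginals, and put
\[
 D_{n,m}=\|\widehat P-\widehat P_X\otimes\widehat P_Y\| .
\]

\begin{theorem}\label{thm:mixing}
Let $m_n\to\infty$ with $m_n=o(\log n)$.
\begin{enumerate}[label=(\alph*)]
\item If $X$ is stationary and strongly mixing, and $Y$ is any binary process
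independent of $X$, then $\E D_{n,m_n}\to0$.
\item Under every $Q\in\cE\setminus\cI$, we have
$\liminf_nD_{n,m_n}\ge1/2$ almost surely.
\end{enumerate}
Hence the test $\1\{D_{n,m_n}>1/4\}$ is consistent in probability for all null
laws with a strongly mixing coordinate, against all dependent ergodic laws.
\end{theorem}

Our third result identifies what the alternatives in Theorem~\ref{thm:main}
must look like. For $Q\in\cE$, let $\cK_X\subset\sigma(X)$ be the Kronecker
factor of $X$. Thus $L^2(\cK_X)$ is the closed span of the eigenfunctions of
the process $X$. Let $\cL\supset\cI$ be the set of $Q\in\cE$ under which $X$
and $Y$ are conditionally independent given $\cK_X$.

\begin{theorem}\label{thm:kron}
For every $\gamma\in(0,1)$ there is a $\{0,1\}$-valued test $(\psi_n)$ with
the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $Y$ is stationary and independent of $X$, then
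$\Pp(\psi_n=1\text{ for some }n)\le\gamma$.
\item Under every $P\in\cI$, almost surely $\psi_n=0$ for all large $n$.
\item Under every $Q\in\cE\setminus\cL$, almost surely $\psi_n=1$ for all
large $n$.
\end{enumerate}
The class $\cE\setminus\cL$ strictly contains the class of dependent ergodic
laws whose marginals share no eigenvalue other than $1$.
\end{theorem}

This strengthens the positive theorem of \cite{YZ} in three ways: consistency
is almost sure, the level holds for all sample sizes simultaneously, and the
class of alternatives is larger.

\subsection{Method}

Two independent rotations with the same frequency form a mixture of dependent
ergodic laws, so a test with full power must reject them. This observation is
due to Ryabko \cite{R17} and is also used in \cite{YZ}. As in the diagonal
argument of \cite{Y}, one can destroy the common frequency at a remote time
scale, keep a fainter copy of it, and repeat. The difficulty is that each such
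transition creates a long range of sample sizes over which nothing is known
about the test.

We choose the time scale of each transition at random from $J$ widely
separated values. Any given sample size is then bad for only one choice. This
is the averaging idea behind the weak Banach--Saks property of the sequence
space $c_0$. To obtain an ergodic process, the random choice must itself be
resampled, at a rate that is again chosen at random, and so on. We resolve
this infinite regress by coupling from the past \cite{PW}, run across levels
instead of time.

\subsection{Notation and standard facts}

We write $[J]=\{1,\dots,J\}$, and $\|\mu-\nu\|_n$ for the total variation
distance between the marginals of two process laws on times $1,\dots,n$. For
any test,
\begin{equation}\label{eq:tv}
 |(\mu\otimes\nu)\phi_n-(\mu'\otimes\nu')\phi_n|
 \le\|\mu-\mu'\|_n+\|\nu-\nu'\|_n .
\end{equation}
Let $G$ be the closure of $\langle\lambda\rangle$ in the unit circle, with its
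Haar probability measure. We use the following textbook facts \cite{EFHN,S}.
\begin{itemize}
\item The rotation $\eta\mapsto\lambda\eta$ of $G$ is ergodic, with eigenvalue
group $\langle\lambda\rangle$.
\item B-processes are mixing. In particular $F_\lambda(V)=0$ for every bounded
B-process $V$.
\item The product of an ergodic system with a mixing system is ergodic and has
the same eigenvalues as the first system. Passing to a factor preserves
ergodicity and creates no eigenvalues.
\item Mixing binary Markov chains of finite order are strongly mixing
B-processes, and their laws are weakly dense among stationary binary laws.
\end{itemize}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{A family of processes}

Put $J_0=1$, and let $J_1,J_2,\dots$ list the integers $k\ge2$ in increasing
order, with $k$ repeated $k^k$ times. The run of $k$'s contributes at least
$(k^k-1)k^{1-k}\ge1$ to the series below, so
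\begin{equation}\label{eq:J}
 J_s\to\infty,\qquad \sum_{s\ge1}J_{s-1}^{\,1-J_s}=\infty .
\end{equation}

A \emph{cell} is a pair $(s,j)$ with $s\ge1$ and $j\in[J_s]$, and $s$ is its
\emph{level}. Let $\rho=(\rho_{s,j})$ be an array of \emph{rates} in $[0,1]$.
Each cell carries a two-sided stationary Markov chain
\[
 \bigl(\zeta_{s,t}(j),\,f_{s,t}(j)\bigr)\in G\times[J_{s-1}],\qquad t\in\Z,
\]
consisting of a \emph{phase} and a \emph{pointer}. Its law at each time is
$\kappa_s=\text{Haar}\otimes\text{uniform}$. At each step, with probability
$\rho_{s,j}$ the state is \emph{refreshed}, that is, redrawn from $\kappa_s$.
Otherwise the phase is multiplied by $\lambda$ and the pointer is unchanged.
Both moves preserve $\kappa_s$. The chains are mutually independent. Let
$(U_t)$ be i.i.d.\ uniform on $[0,1]$ and independent of the chains.

Fix $t$. The maps $f_{s,t}:[J_s]\to[J_{s-1}]$, $s\ge1$, are independent, and
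$f_{s,t}$ is constant with probability $J_{s-1}^{1-J_s}$. By \eqref{eq:J} and
the second Borel--Cantelli lemma, almost surely infinitely many of them are
constant. Hence there is a unique sequence $\ell_{s,t}\in[J_s]$, $s\ge0$, with
\[
 \ell_{s-1,t}=f_{s,t}(\ell_{s,t})\qquad(s\ge1).
\]
Indeed, $\ell_{s,t}$ is the only value of
$f_{s+1,t}\circ\dots\circ f_{k,t}$, for any $k>s$ such that $f_{k,t}$ is
constant. In particular, $\ell_{s,t}$ is a function of the time-$t$ pointers
at levels above $s$. Define
\[
 p_t=\frac12+\sum_{s\ge1}4^{-s}\Re\zeta_{s,t}(\ell_{s,t})
 \in\Bigl[\frac16,\frac56\Bigr],
 \qquad X_t=\1\{U_t\le p_t\}.
\]
Thus $X_t$ is a fixed function, not depending on $\rho$, of $U_t$ and the
time-$t$ states of the cells. Let $\mu_\rho$ be the law of the stationary
process $X$.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $\rho'$ is obtained from $\rho$ by setting the rates of a set $C$ of
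cells to zero, then
$\|\mu_\rho-\mu_{\rho'}\|_n\le n\sum_{(s,j)\in C}\rho_{s,j}$.
\item If all rates are positive, then $X$ is a finitary B-process.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Start both systems from the same states at time $1$. Use the same $U_t$,
and the same transitions for cells outside $C$. The outputs agree at times
$1,\dots,n$ unless a cell of $C$ is refreshed during this period. Apply the
union bound.

(b) Let $\xi_t$ consist of $U_t$ together with, for each cell, a
Bernoulli$(\rho_{s,j})$ refresh indicator and a candidate state of law
$\kappa_s$, all independent. A cell with positive rate almost surely has a
last refresh time $\tau\le t$. Its state at time $t$ is the candidate from
time $\tau$, with the phase multiplied by $\lambda^{t-\tau}$. So $X$ is a
B-process.

Almost surely $|U_0-p_0|>4^{-s}$ for some $s$, and $f_{k,0}$ is constant for
some $k>s$. The time-$0$ states at levels at most $k$ determine the first $s$
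terms of the series for $p_0$. Changing the other terms moves $p_0$ by at most
$\frac23\,4^{-s}$, which does not change $X_0$. These finitely many states are
determined by a finite window of $\xi$.
\end{proof}

\subsection{Freezing the upper levels}

Suppose that all rates at levels above $s$ vanish, where $s\ge0$. The pointers
at those levels never change, so $\ell_{k,t}=\ell_k$ does not depend on $t$
for $k\ge s$. Therefore
\begin{equation}\label{eq:split}
 p_t=q_t+\Re(\lambda^tW),
\end{equation}
where
\[
 q_t=\frac12+\sum_{k=1}^s4^{-k}\Re\zeta_{k,t}(\ell_{k,t}),\qquad
 W=\sum_{k>s}4^{-k}\zeta_{k,0}(\ell_k).
\]
We record three properties.
\begin{enumerate}[label=(P\arabic*)]
\item $W\ne0$, because $4^{-s-1}>\sum_{k>s+1}4^{-k}$.
\item Given all pointers at levels above $s$, the phases
$\zeta_{k,0}(\ell_k)$, $k>s$, are i.i.d.\ Haar. So $W$ is independent of
$\ell_s$, and its law is invariant under multiplication by elements of $G$.
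\item The index $\ell_s=f_{s+1,0}(\ell_{s+1})$ is uniform on $[J_s]$, because
$\ell_{s+1}$ is independent of $f_{s+1,0}$. The pair $(\ell_s,W)$ is
independent of $U$ and the cells at levels at most $s$, taken together.
\end{enumerate}

\begin{lemma}\label{lem:mix}
Let $s\ge1$. Fix the rates below level $s$, and set those above level $s$ to
zero. Let $\nu^r$ be the law of $X$ when every cell at level $s$ has rate $r$.
If the cells at level $s$ have rates $r_1,\dots,r_{J_s}$, then the law of $X$
is $J_s^{-1}\sum_{j=1}^{J_s}\nu^{r_j}$.
\end{lemma}

\begin{proof}
On $\{\ell_s=j\}$, the process $X$ is a function of $W$, $U$, the cells below
level $s$, and the single cell $(s,j)$. The function is the same for every
$j$. By (P2) and (P3), the conditional joint law of its arguments depends on
$j$ and on $r_1,\dots,r_{J_s}$ only through $r_j$. So the same is true of the
conditional law of $X$. Taking all the rates equal to $r_j$ identifies that
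law as $\nu^{r_j}$. Finally, $\ell_s$ is uniform.
\end{proof}

Call an array \emph{truncated} if, for some $s\ge0$, its rates are positive at
all levels at most $s$ and zero at all levels above $s$. From now on
$(\phi_n)$ satisfies the hypothesis of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:reject}
If $\rho$ and $\rho'$ are truncated, possibly at different levels $s$ and
$s'$, then $\liminf_n(\mu_\rho\otimes\mu_{\rho'})\phi_n\ge\beta$.
\end{lemma}

\begin{proof}
Generate $X\sim\mu_\rho$ and $Y\sim\mu_{\rho'}$ independently, using primes
for the variables that generate $Y$. Let $\eta$ be a further independent Haar
element of $G$. By (P2) and (P3), replacing $(W,W')$ by $(\eta W,\eta W')$ in
\eqref{eq:split} does not change the law of $(X,Y)$. Make this replacement,
and let $Q_z$ be the conditional law of $(X,Y)$ given
$(\ell_s,W,\ell'_{s'},W')=z=(j,w,j',w')$. By (P1) we may assume $w,w'\ne0$.
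We claim that $Q_z\in\cA_\lambda$.

Given $z$, we have $X_t=\1\{U_t\le p_t\}$ and $Y_t=\1\{U'_t\le p'_t\}$, with
\[
 p_t=q_t+\Re(\lambda^t\eta w),\qquad p'_t=q'_t+\Re(\lambda^t\eta w').
\]
The variables $q_t,q'_t$ are now fixed functions of the time-$t$ states of
cells with positive rates. As in Lemma~\ref{lem:basic}(b), $(q,q',U,U')$ is a
B-process, and it is independent of $\eta$. Hence $Q_z$ is a factor of the
product of a mixing system with the rotation of $G$. It is therefore ergodic,
and its eigenvalues lie in $\langle\lambda\rangle$.

The variables $X_t-p_t$ are bounded and mutually orthogonal, and
$F_\lambda(q)=0$. Thus
\[
 F_\lambda(X)=\lim_{n\to\infty}\frac1n\sum_{t=1}^n
 \lambda^{-t}\Re(\lambda^t\eta w)
 =\begin{cases}\eta w/2,&\lambda\ne-1,\\ \eta w,&\lambda=-1,\end{cases}
\]
where we used that $\eta w$ is real when $\lambda=-1$. So $F_\lambda(X)\ne0$,
and likewise $F_\lambda(Y)\ne0$. In particular $\lambda$ is an eigenvalue of
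$Q_z$, and so are all its powers. This proves the claim.

Since $(\mu_\rho\otimes\mu_{\rho'})\phi_n$ is the average of $Q_z\phi_n$ over
$z$, Fatou's lemma completes the proof.
\end{proof}

\subsection{Choosing the rates}

Put $\varepsilon_s=2^{-s}$. We choose positive rates level by level. Let
$\mu_s$ be the law of $X$ with the chosen rates at levels at most $s$ and rate
zero above. At the start of stage $s\ge1$ we have the rates below level $s$
and a positive integer $N_{s,0}$ such that
\begin{equation}\label{eq:start}
 (\mu_{s-1}\otimes\mu_{s-1})\phi_n\ge\beta-\varepsilon_s
 \qquad\text{for all }n\ge N_{s,0}.
\end{equation}
For $s=1$, Lemma~\ref{lem:reject} applied to the zero array provides
$N_{1,0}$.

Use the notation $\nu^r$ of Lemma~\ref{lem:mix} at level $s$, and put
$\nu_{s,0}=\nu^0=\mu_{s-1}$. For $j=1,\dots,J_s$ in turn, set
\begin{equation}\label{eq:rate}
 \rho_{s,j}=\frac{\varepsilon_s}{J_sN_{s,j-1}},\qquad
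 \nu_{s,j}=\nu^{\rho_{s,j}},
\end{equation}
and then choose an integer $N_{s,j}>N_{s,j-1}$ such that
\begin{equation}\label{eq:pairs}
 (\nu_{s,a}\otimes\nu_{s,b})\phi_n\ge\beta-\varepsilon_{s+1}
 \qquad\text{for all }n\ge N_{s,j}\text{ and }0\le a,b\le j .
\end{equation}
This is possible by Lemma~\ref{lem:reject}, since there are finitely many
pairs and each $\nu_{s,a}$ comes from a truncated array. By
Lemma~\ref{lem:mix},
\begin{equation}\label{eq:avg}
 \mu_s\otimes\mu_s=\frac1{J_s^2}\sum_{a,b\in[J_s]}\nu_{s,a}\otimes\nu_{s,b}.
\end{equation}
So \eqref{eq:start} holds at stage $s+1$ with $N_{s+1,0}=N_{s,J_s}$, and the
recursion continues.

Let $\mu=\mu_\rho$ for the resulting array. By Lemma~\ref{lem:basic}(b), it is
the law of a finitary B-process.

\subsection{The estimate at every sample size}

Let $n\ge N_{1,0}$. There is a unique cell $(s,j)$ with
$N_{s,j-1}\le n<N_{s,j}$. By \eqref{eq:start} if $j=1$, and by
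\eqref{eq:pairs} if $j>1$,
\begin{equation}\label{eq:old}
 (\nu_{s,a}\otimes\nu_{s,b})\phi_n\ge\beta-\varepsilon_s
 \qquad(0\le a,b<j).
\end{equation}
If $a>j$, then $n<N_{s,a-1}$, so Lemma~\ref{lem:basic}(a) and \eqref{eq:rate}
give
\[
 \|\nu_{s,a}-\nu_{s,0}\|_n\le nJ_s\rho_{s,a}\le\varepsilon_s .
\]
Now let $a,b\in[J_s]\setminus\{j\}$. Replace each of these indices that
exceeds $j$ by $0$. By \eqref{eq:tv} and \eqref{eq:old},
\[
 (\nu_{s,a}\otimes\nu_{s,b})\phi_n\ge\beta-3\varepsilon_s .
\]
The remaining pairs, those with $a=j$ or $b=j$, have total weight at most
$2/J_s$ in \eqref{eq:avg}. Hence
\[
 (\mu_s\otimes\mu_s)\phi_n\ge\beta-3\varepsilon_s-\frac2{J_s}.
\]
Finally, $n<N_{k,0}$ for every $k>s$, so Lemma~\ref{lem:basic}(a) gives
\[
 \|\mu-\mu_s\|_n\le n\sum_{k>s}\frac{\varepsilon_k}{N_{k,0}}
 \le\sum_{k>s}\varepsilon_k=\varepsilon_s .
\]
One more application of \eqref{eq:tv} yields
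\[
 (\mu\otimes\mu)\phi_n\ge\beta-5\varepsilon_s-\frac2{J_s}.
\]
As $n\to\infty$ we have $s\to\infty$, so $\varepsilon_s\to0$ and
$J_s\to\infty$. This proves Theorem~\ref{thm:main}. \qed

\begin{remark}
The power hypothesis was used only for the laws $Q_z$. When $\lambda$ is a
root of unity, $G$ is finite and each $Q_z$ is a hidden Markov law with
finitely many states. So power tending to one against the dependent ergodic
finite-state hidden Markov laws already forces $(\mu\otimes\mu)\phi_n\to1$ for
some finitary B-process.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
Fix binary B-processes $B,B'$ and $\delta\in(0,1)$. Let $M,M'$ be i.i.d.\
Bernoulli$(\delta)$ sequences, with $B,B',M,M'$ and the pair $(X,Y)$ mutually
independent. Put
\[
 \widetilde X_t=M_tX_t+(1-M_t)B_t,\qquad
 \widetilde Y_t=M'_tY_t+(1-M'_t)B'_t .
\]
Suppose $(X,Y)\sim Q\in\cA_\lambda$. Then $(\widetilde X,\widetilde Y)$ is a
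factor of the product of $Q$ with a mixing system. So it is ergodic, with
eigenvalues in $\langle\lambda\rangle$. In the decomposition
\[
 \widetilde X_t=\delta X_t+(M_t-\delta)X_t+(1-M_t)B_t,
\]
the middle terms are mutually orthogonal and the last terms form a B-process.
Hence $F_\lambda(\widetilde X)=\delta F_\lambda(X)\ne0$, and likewise for
$\widetilde Y$. So the law of $(\widetilde X,\widetilde Y)$ is in
$\cA_\lambda$.

It follows that the randomized test
$\widetilde\phi_n=\E[\phi_n(\widetilde X,\widetilde Y)\mid X,Y]$ satisfies the
hypothesis of Theorem~\ref{thm:main}. Take the corresponding $\mu$, and let
$P$ be the law of $(\widetilde X,\widetilde Y)$ when
$(X,Y)\sim\mu\otimes\mu$. Then $P$ is a product of two B-process laws, and
$\liminf_nP\phi_n\ge\beta$. On a window of length $k$, it is within $2k\delta$
of the law of $(B,B')$ in total variation. Since $\delta$ is arbitrary and the
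laws of such pairs $(B,B')$ are dense in $\cI$, the corollary follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:mixing}}

\subsection{Dependent laws}

Let $Q\in\cE\setminus\cI$ have marginals $Q_X,Q_Y$, and put
$R=Q_X\otimes Q_Y$. We first show that $\|Q-R\|\ge1/2$.

Let $S(x,y)=(x,Ty)$. This homeomorphism commutes with the shift and preserves
$R$. If it preserved $Q$, then ergodicity of $Q_Y$ would give
\[
 Q(A\times B)=\frac1n\sum_{h=1}^nQ(A\times T^{-h}B)
 \longrightarrow Q_X(A)Q_Y(B)
\]
for all measurable $A,B$, contradicting dependence. So $Q$ and $S_*Q$ are
distinct ergodic laws. Let $\Gamma$ be the set of points whose limiting block
frequencies are given by $Q$. The points of $S\Gamma$ have block frequencies
given by $S_*Q$, so $\Gamma\cap S\Gamma=\emptyset$. As $R(\Gamma)=R(S\Gamma)$,
we get $R(\Gamma)\le1/2$, while $Q(\Gamma)=1$. Thus $\|Q-R\|\ge1/2$.

Now fix $k$. Restricting blocks to their first $k$ letters cannot increase
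total variation distance. By the ergodic theorem,
$\liminf_nD_{n,m_n}\ge\|Q-R\|_k$ almost surely. By stationarity and
approximation by cylinder sets, $\|Q-R\|_k$ increases to $\|Q-R\|$. This
proves part (b).

\subsection{Strongly mixing nulls}

The number of blocks, $2^{m_n}$, tends to infinity, while $\alpha(h)$ may
decay arbitrarily slowly. We therefore need a bound in which the coefficient
of $\alpha(h)$ does not depend on the number of blocks.

\begin{lemma}\label{lem:decouple}
Let $p,q$ be random probability vectors on a finite set $\Sigma$, each taking
finitely many values. Suppose that $|\Pp(A\cap B)-\Pp(A)\Pp(B)|\le\alpha$ for
all $A\in\sigma(p)$ and $B\in\sigma(q)$. Then
\[
 \E\|p-\E q\|\le2\,\E\|p-q\|+4\alpha .
\]
\end{lemma}

\begin{proof}
We use the correlated sampling of Broder \cite{Br} and Kleinberg and Tardos
\cite{KT}. Let $(A_i,V_i)_{i\ge1}$ be i.i.d.\ uniform on $\Sigma\times[0,1]$.
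For a probability vector $u$, let $c(u)=A_i$, where $i$ is the first index
with $V_i\le u(A_i)$. Then $c(u)$ has law $u$.

Let $u,v$ be fixed vectors with $\|u-v\|=d$. The first point under the graph
of $\max(u,v)$ lies under the graph of $\min(u,v)$ with probability
$(1-d)/(1+d)\ge1-2d$. Together with the coupling inequality, this gives
$d\le\Pp(c(u)\ne c(v))\le2d$. Assign independent fair bits to the elements of
$\Sigma$, and let $b(u)$ be the bit assigned to $c(u)$. Then
\begin{equation}\label{eq:hash}
 \tfrac12\|u-v\|\le\Pp(b(u)\ne b(v))\le\|u-v\| .
\end{equation}

Let $q'$ be a copy of $q$, with $(p,q)$, $q'$ and $b$ mutually independent.
Fix the function $b$, and apply the hypothesis to
$\{b(p)=0\},\{b(q)=1\}$ and to $\{b(p)=1\},\{b(q)=0\}$. This gives
\[
 \Pp(b(p)\ne b(q')\mid b)\le\Pp(b(p)\ne b(q)\mid b)+2\alpha .
\]
Averaging over $b$ and using \eqref{eq:hash}, we obtain
$\frac12\E\|p-q'\|\le\E\|p-q\|+2\alpha$. By Jensen's inequality,
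$\E\|p-\E q\|\le\E\|p-q'\|$.
\end{proof}

\begin{lemma}\label{lem:entropy}
Let $X$ be a stationary binary process, and let $\pi_m$ be the law of
$X_{1:m}$. Let $d,h\ge1$, and take $2^d$ deterministic times with successive
gaps at least $m+h$. The empirical distribution $p$ of the $m$-blocks of $X$
starting at these times satisfies
\[
 \E\|p-\pi_m\|\le3\sqrt{m/d}+4\alpha(h).
\]
\end{lemma}

\begin{proof}
We use an entropy increment argument. For $0\le k\le d$, cut the list of times
into consecutive groups of size $2^k$. Let $H_k$ be the average, over these
groups, of the expected Shannon entropy $H$ of the group's empirical
distribution. Since $H_0=0$ and $H_d\le m\ln2$, some $k<d$ has
$H_{k+1}-H_k\le m\ln2/d$.

Consider a group of size $2^{k+1}$. Let $p',p''$ be the empirical
distributions of its two halves, and put $\bar p=(p'+p'')/2$. Pinsker's
inequality gives
\[
 H(\bar p)-\frac{H(p')+H(p'')}2
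 =\frac{\mathrm{KL}(p'\,\|\,\bar p)+\mathrm{KL}(p''\,\|\,\bar p)}2
 \ge\frac12\|p'-p''\|^2 .
\]
By the Cauchy--Schwarz inequality, the average of $\E\|p'-p''\|$ over these
groups is at most $\sqrt{2m\ln2/d}$.

Both $p'$ and $p''$ have mean $\pi_m$, and they depend on stretches of $X$
that are at least $h$ apart. By Lemma~\ref{lem:decouple}, both
$\E\|p'-\pi_m\|$ and $\E\|p''-\pi_m\|$ are at most
$2\E\|p'-p''\|+4\alpha(h)$. Since $p$ is the average of the distributions of
all the halves, and $2\sqrt{2\ln2}<3$, convexity finishes the proof.
\end{proof}

To prove part (a), take $n$ large and put
\[
 m=m_n,\qquad N=n-m+1,\qquad h=\lfloor n^{1/3}\rfloor,\qquad
 d=\lfloor\tfrac13\log_2n\rfloor .
\]
Condition on $Y$, which does not change the law of $X$. Partition the times
$t\in[N]$ according to the word $Y_{t:t+m-1}$ and the residue of $t$ modulo
$m+h$. There are at most $2^m(m+h)$ classes. Cut each class into groups of
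exactly $2^d$ times and a remainder of fewer than $2^d$ times.

On each full group the $Y$-block is constant, and Lemma~\ref{lem:entropy}
applies to the $X$-blocks. The remainders contain at most $2^{m+d}(m+h)$ times
in total. By convexity,
\[
 \E\|\widehat P-\pi_m\otimes\widehat P_Y\|
 \le3\sqrt{m/d}+4\alpha(h)+\frac{2^{m+d}(m+h)}N .
\]
The right side tends to zero, because $m=o(\log n)$ and $\alpha(h)\to0$.
Taking marginals gives
$\|\widehat P_X-\pi_m\|\le\|\widehat P-\pi_m\otimes\widehat P_Y\|$. Hence
$D_{n,m}\le2\|\widehat P-\pi_m\otimes\widehat P_Y\|$, and part (a) follows.
\qed

\section{Proof of Theorem~\ref{thm:kron}}

We use the uniform Wiener--Wintner theorem of Bourgain \cite{Bo}; see also
\cite[Chapter 2]{A}. It states that if $T$ is ergodic and a bounded function
$F$ is orthogonal to all eigenfunctions, then for almost every $x$,
\begin{equation}\label{eq:WW}
 \sup_{|z|=1}\Bigl|\frac1n\sum_{t=1}^nF(T^tx)z^t\Bigr|\longrightarrow0 .
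\end{equation}

We also use the dependence score $\Delta_n=\sum_{m=1}^n2^{-m}D_{n,m}$. Similar
scores appear in \cite{R17,YZ}. Under $Q\in\cE$, the ergodic theorem and
dominated convergence give
\begin{equation}\label{eq:score}
 \Delta_n\longrightarrow\Delta(Q)=\sum_{m\ge1}2^{-m}\|Q-Q_X\otimes Q_Y\|_m
 \quad\text{almost surely},
\end{equation}
and $\Delta(Q)=0$ exactly when $Q\in\cI$.

\paragraph{The test.}
Consider the tuples $(m,f,g,\epsilon)$ in which $m\ge1$, $f$ is a
rational-valued function of $(x_0,\dots,x_{m-1})$, $g$ is a $\{0,1\}$-valued
function of $(y_0,\dots,y_{m-1})$, and $\epsilon>0$ is rational. List them as
$(m_i,f_i,g_i,\epsilon_i)_{i\ge1}$, with each tuple occurring infinitely
often. Define
\[
 C_{i,n}(x,y)=\frac1n\sum_{t=1}^nf_i(T^tx)g_i(T^ty),\qquad
 u_{i,n}(x)=\sup_\nu\,\nu\{y:|C_{i,n}(x,y)|>\epsilon_i\},
\]
where $\nu$ ranges over all stationary binary laws. Both quantities depend
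only on coordinates $1,\dots,n+m_i-1$. Put
\[
 \tau_i=\inf\{n\ge i:u_{i,n}(X)\le\gamma2^{-i}\}.
\]
Say that \emph{alarm $i$ rings}, at time $\tau_i+m_i-1$, if $\tau_i<\infty$
and $|C_{i,\tau_i}(X,Y)|>\epsilon_i$. Let $K_n$ be the number of alarms that
have rung by time $n$. This is a function of the first $n$ observations. Set
\[
 \psi_n=\1\{K_n\Delta_n\ge1\}.
\]

\paragraph{Parts (a) and (b).}
The time $\tau_i$ is a function of $X$ alone. If $Y$ is stationary and
independent of $X$, conditioning on $X$ shows that alarm $i$ rings with
probability at most $\gamma2^{-i}$. A rejection requires an alarm, so (a)
follows by summing over $i$. By the Borel--Cantelli lemma, $(K_n)$ is almost
surely bounded. Under $P\in\cI$ we also have $\Delta_n\to0$, which gives (b).

\paragraph{Part (c).}
Let $Q\in\cE\setminus\cL$. Then $\Delta(Q)>0$, so it suffices to show that
$K_n\to\infty$ almost surely.

Since conditional independence fails, there is a cylinder indicator $g$ for
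which
\[
 F(X)=\E[g(Y)\mid X]-\E[g(Y)\mid\cK_X]
\]
is nonzero. The function $F$ is bounded and orthogonal to all eigenfunctions
of $X$, and $\E[F(X)g(Y)]=\E[F(X)^2]>0$. Choose a rational $\epsilon>0$ with
$\E[F(X)g(Y)]>2\epsilon$. Choose a rational-valued function $f$ of finitely
many coordinates with $\E|f(X)-F(X)|<\epsilon/4$. After composing $F,f,g$ with
a common power of the shift, we may assume that $f$ and $g$ depend only on
coordinates $0,\dots,m-1$. Write $C_n$ and $u_n$ for the quantities attached
to the tuple $(m,f,g,\epsilon)$. By the ergodic theorem,
\begin{equation}\label{eq:corr}
 C_n(X,Y)\longrightarrow\E[f(X)g(Y)]>\epsilon\quad\text{almost surely}.
\end{equation}

For $Q_X$-almost every $x$ and all large $n$, we have
$n^{-1}\sum_{t=1}^n|f-F|(T^tx)\le\epsilon/2$. For such $x$ and $n$,
Chebyshev's inequality gives
\[
 u_n(x)\le\frac4{\epsilon^2}\sup_\nu\int
 \Bigl|\frac1n\sum_{t=1}^nF(T^tx)g(T^ty)\Bigr|^2d\nu(y)
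 \le\frac4{\epsilon^2}\sup_{|z|=1}
 \Bigl|\frac1n\sum_{t=1}^nF(T^tx)z^t\Bigr|^2 .
\]
The second inequality is the spectral theorem, since the spectral measure of
$g$ under any stationary $\nu$ has mass at most one. By \eqref{eq:WW},
$u_n(X)\to0$ almost surely.

Hence $i\le\tau_i<\infty$ for each of the infinitely many indices $i$ that
carry this tuple. By \eqref{eq:corr}, all but finitely many of these alarms
ring. This proves (c).

\paragraph{Comparison of the classes.}
Suppose that $Q\in\cL$ and that its marginals share no eigenvalue other than
$1$. Let $e$ be an eigenfunction of $X$ with eigenvalue $z\ne1$. Then
$\E[e\mid Y]\circ T=z\,\E[e\mid Y]$, so $\E[e\mid Y]=0$. These eigenfunctions
and the constants span $L^2(\cK_X)$, so $\cK_X$ is independent of $Y$. For
bounded $f$ and $g$, conditional independence now gives
\[
 \E[f(X)g(Y)]=\E\bigl[\E[f(X)\mid\cK_X]\,g(Y)\bigr]=\E f(X)\,\E g(Y).
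\]
Thus $Q\in\cI$, which proves the inclusion stated in the theorem.

To see that it is strict, let $\eta$ be Haar on $G$ and independent of the
i.i.d.\ uniform sequence $U$, and take
\[
 X_t=Y_t=\1\{U_t\le\tfrac12+\tfrac14\Re(\lambda^t\eta)\}.
\]
As in Lemma~\ref{lem:reject}, this law is ergodic and its marginals share the
eigenvalue $\lambda$. If it belonged to $\cL$, then $X$ would be
$\cK_X$-measurable. That is impossible, because $X$ has positive entropy and a
Kronecker factor has entropy zero. \qed

\section{Two strengthenings that are false}

Theorem~\ref{thm:mixing} shows that the null law in Theorem~\ref{thm:main}
cannot be required to be strongly mixing. Theorem~\ref{thm:kron} shows that
$\cA_\lambda$ cannot be replaced by any class disjoint from $\cL$. Two other
natural strengthenings also fail.

\paragraph{Convergence in probability cannot be made almost sure.}
Consider the test that accepts independence at time $n$ exactly when
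$\Delta_n\le1/(1+r_n)$, where $r_n$ is the number of its earlier acceptances.
By \eqref{eq:score}, almost surely it accepts infinitely often if and only if
$\Delta(Q)=0$. So it eventually rejects, almost surely, under every dependent
ergodic law, but its decisions converge to $1$ almost surely under no null
law.

\paragraph{``Dense'' cannot be replaced by ``residual''.}
Let $(\phi_n)$ be the test of Theorem~\ref{thm:mixing}. The set
$\{P\in\cI:\liminf_nP\phi_n=0\}$ is a $G_\delta$ in $\cI$. It is dense,
because it contains all products of mixing Markov chains. So for this test the
null laws with $P\phi_n\to1$ form a meagre set. In particular,
Theorem~\ref{thm:main} describes behaviour that a generic null law, as
considered in \cite{YZ}, need not have.

\end{document}
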